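# Exact equalization bounds for coupled inequivalent Hubbard layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetic correlations of two inequivalent Hubbard layers are tied together by any interlayer hopping $t_\perp\neq0$. For half-filled bipartite layers with arbitrary, different repulsions and bandwidths, the interlayer staggered susceptibility lies within a factor $\kappa\le 200\,\Omega^2/t_\perp^2$ of each intralayer one. The energy $\Omega$ is explicit, and is independent of system size and, at low temperature, of $T$. The bound also holds locally in space and imaginary time. Hence the layers have the same correlation length and spin gap, they order together, and the ratios of their spin-echo rates stay bounded as $T\to0$. For attractive interactions the same results hold for pair correlations at every filling and energy offset. For doped repulsive layers we bound the staggered moments in a field, with an explicit doping error, and show that multi-time spin correlations have one decay length at every doping. The static bound cannot hold at all dopings.

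## I. Introduction

The two CuO$_2$ planes in a bilayer of Y$_2$Ba$_4$Cu$_7$O$_{15}$ carry different hole densities. Nevertheless, NMR finds a common spin pseudogap and a nearly constant ratio of their spin-echo rates $1/T_{2G}$ [1]. The interplane rate has been analyzed in terms of an interlayer exchange [2].

Hildebrand, Arrigoni, Schmalian and Hanke [3] described this compound by two Hubbard layers with hopping $t_\perp$ and energy offset $\delta$. They solved the fluctuation-exchange (FLEX) equations numerically. The magnetic responses of the layers approached each other when antiferromagnetic fluctuations were strong, and separated at high temperature. They called this effect equalization.

Related effects appear in Monte Carlo studies of a doped layer coupled to an undoped one [4], of metal–Mott insulator interfaces [5], and of an attractive layer coupled to a free one [6]. Recent Hartree–Fock and Landau–Ginzburg work finds that inequivalent layers can lock to a common ordering vector [7]. These results rest on approximations or on finite lattices. They leave open whether one layer's response can diverge while the other's stays finite.

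Exact results for the Hubbard model fix the sign of the spin correlations at half filling [8,9]. They also bound other correlations by a dominant one [10], and establish Néel order at strong coupling [11]. We know of none that bounds one layer's correlations from below by those of an inequivalent layer.

In this paper we prove such a bound, uniformly in volume and temperature. We combine the continuous-time expansion in squared determinants [12] with a Lee–Yang property and an observability estimate of the kind used in control theory. The idea of applying stable polynomials to these determinants is taken from Mishra and Senthilkumar [11]. Deriving correlation inequalities from Lee–Yang zeros goes back to Newman [13].

Section II defines the model and develops the expansion. Section III proves the equalization theorem and treats doped repulsive layers. Section IV applies the theorem to NMR rates, and Sec. V states what remains open.

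## II. Model and technique

### A. Model

Sites are $i=(l,x)$, where $l=1,2$ and $x$ lies on an $L\times L$ torus with $L\ge6$ even. The two sites above $x$ form a rung. There are $N=L^2$ rungs, and $|x|$ is the $\ell^1$ distance. We use the grand-canonical Gibbs state at $T=1/\beta$ of

$$
H=\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\sum_i U_l\,(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12). \tag{1}
$$

The matrix $t_{ij}$ is real, symmetric, translation invariant and of finite range. Its only interlayer element is $t_\perp\ne0$, on the rungs. Its diagonal elements are $e_l$. The model of Ref. [3] has $U_1=U_2=U$, $e_1=U/2-\mu$, $e_2=e_1+\delta$, and in-plane hoppings $t,t',t''$.

With $\eta_i=(-1)^{l+x_1+x_2}$, we distinguish two classes.

- **Repulsive class.** Here $U_1,U_2\ge0$, and $t_{ij}=0$ whenever $\eta_i=\eta_j$. The layers are half filled, with independent interactions and hoppings. We set $O_i=\eta_iS_i^-$.
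- **Attractive class.** Here $U_1,U_2\le0$, and $\mu,\delta,t',t''$ are arbitrary. We set $O_i=c_{i\downarrow}c_{i\uparrow}$.

Either layer may be noninteracting. Define

$$
C_{ll'}(r,\tau)=\langle O_{l,r}(\tau)O^\dagger_{l',0}\rangle,\qquad \chi_{ll'}(r)=\int_0^\beta C_{ll'}(r,\tau)\,d\tau .
$$

These functions are real. Hermiticity and inversion symmetry give $C_{12}=C_{21}$. In the repulsive class, $\chi_{ll'}(r)$ is twice the static spin susceptibility with its Néel sign removed. We shall also allow a field term $-\sum_i h_l(O_i+O_i^\dagger)$ with $h_l\ge0$.

Fix any $\alpha>0$ and set

$$
W=\max_i\sum_k|t_{ik}|e^{\alpha|x_i-x_k|/2},\qquad 
\Omega=\max\{4W,\;35(|U_1|+|U_2|),\;T\},
$$

$$
\varepsilon=\frac{\beta}{\lceil\beta\Omega\rceil},\qquad 
\kappa=\frac{50}{(t_\perp\varepsilon)^2}\le\frac{200\,\Omega^2}{t_\perp^2}. \tag{2}
$$

A *weight* is a probability distribution on the torus with $w_x\le e^{\alpha|x-y|}w_y$. For a weight $w$ and an interval $I\subset[0,\beta]$ of length $\varepsilon$, write

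$$
[\varphi]=\frac1\varepsilon\int_I d\tau\sum_x w_x\,\varphi(x,\tau).
$$

### B. Expansion in squares

The transformation $c_{i\downarrow}\to\eta_ic^\dagger_{i\downarrow}$ maps the repulsive class, with its operators $O_i$, into the attractive class.

Let $c_i$ be spinless fermions with number operator $\mathcal N$. Represent $c_{i\uparrow}=c_i\otimes1$ and $c_{i\downarrow}=(-1)^{\mathcal N}\otimes c_i$, and conjugate by $(-1)^{\mathcal N(\mathcal N-1)/2}\otimes1$. In both classes we then have $O_i=c_i\otimes c_i$ and

$$
H=K\otimes1+1\otimes K-\sum_i u_l\,P_i\otimes P_i-\sum_i h_l(O_i+O_i^\dagger). \tag{3}
$$

Here $K=\sum t_{ij}c_i^\dagger c_j$, $P_i=1-2c_i^\dagger c_i$ and $u_l=|U_l|/4$. All these matrices are real.

We treat two cases together: $X=O_j^\dagger$ in zero field, and $X=1$ in a field. Let $\varphi_i(\tau)=\langle O_i(\tau)X\rangle$.

Expand in the last two terms of Eq. (3). A configuration $\gamma$ is a finite set of vertices at distinct times. Each vertex is a $P_k$ with weight $u_l\,ds$, or a field vertex $c_k$ or $c_k^\dagger$ with weight $h_l\,ds$. The measure $d\gamma$ is positive, and the series converges absolutely in finite volume.

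Let $\mathcal T_\gamma$ be the spinless evolution under $K$ with these insertions. Both tensor factors carry the same real operator, so

$$
\varphi_i(\tau)=\frac1Z\int d\gamma\;\psi_i(\tau)^2,\qquad
\psi_i(\tau)=\mathrm{Tr}\big[\mathcal T_\gamma(\beta,\tau)\,c_i\,\mathcal T_\gamma(\tau,0)\,\hat X\big], \tag{4}
$$

where $\hat X=c_j^\dagger$ or $1$.

In the same way, every time-ordered correlation of operators $O$ and $O^\dagger$ is nonnegative. It is also at most 1, by Hölder's inequality for traces.

Between vertices, $[K,c_i]=-\sum_kt_{ik}c_k$ gives

$$
\partial_\tau\psi_i=-\sum_kt_{ik}\psi_k. \tag{5}
$$

When $\tau$ crosses a vertex on a site $k\neq i$, the amplitude $\psi_i$ is unchanged if the vertex is $P_k$. It changes sign if the vertex is a field vertex.

### C. Controlling the vertices

We need to show that vertices are rare under the measure $\psi_i^2\,d\gamma$, even when its total mass is tiny. Call a polynomial *stable* if it has no zero when all its variables have positive real part.

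We use two standard facts. First, by Hurwitz's theorem, a limit of stable polynomials is stable or identically zero. This includes setting a variable to zero. Second, if $p$ and $q$ are stable, then $q(\partial)p$ is stable or identically zero (Lieb and Sokal [14]).

**Lemma 1.** *Let each of $A_1,\dots,A_m$ be an $O$ or an $O^\dagger$, inserted at arbitrary times in a fixed time order. Then $\langle\prod_a(1+z_aA_a)\rangle$ is stable.*

*Proof.* Since $O_i^\dagger O_i=c_i^\dagger c_i\otimes c_i^\dagger c_i$, the interaction in Eq. (3) equals $-\sum_i|U_l|O_i^\dagger O_i$ plus a constant and a real on-site term, which we absorb in $K$.

Approximate the evolution by a Trotter product. Its factors are free propagators, field factors $1+gO_i$ and $1+gO_i^\dagger$, and interaction factors $1+gO_i^\dagger O_i$, all with $g\ge0$. Replace each interaction factor by $(1+yO_i^\dagger)(1+zO_i)$. Give every factor containing an $O$ its own variable $z_a$, and every factor containing an $O^\dagger$ its own variable $y_b$.

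Let $\Gamma_{ab}$ be the real matrix of free time-ordered contractions between these slots. By Wick's theorem and the Cauchy–Binet formula, the trace is a positive constant times

$$
\sum_{|A|=|B|}(\det\Gamma_{AB})^2z^Ay^B=\det D_z\,\det\!\big(D_z^{-1}+\Gamma D_y\Gamma^{T}\big),
$$

where $D_z$ and $D_y$ are the diagonal matrices of the variables. When all real parts are positive, the last matrix has positive definite Hermitian part. The trace is therefore stable.

We recover each interaction factor by applying $1+g\,\partial_z\partial_y$ and setting $z=y=0$. The polynomial $1+g\zeta\zeta'$ is stable, so this preserves stability. We then set the field variables to their nonnegative values and take the Trotter limit. The constant term remains positive throughout, so the result is not identically zero. ∎

**Lemma 2.** *For all sites $i,k$ and times $s,\tau$, with time ordering understood,*

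$$
\big\langle (P_k\otimes P_k)(s)\,O_i(\tau)X\big\rangle\le 11\,\varphi_i(\tau)+24\,\varphi_k(s). \tag{6}
$$

*Proof.* For three insertions $A_1,A_2,A_3$, put

$$
a_1=\sum_a\langle A_aX\rangle,\qquad a_2=\sum_{a<b}\langle A_aA_b\rangle\le3,\qquad a_3=\langle A_1A_2A_3X\rangle .
$$

The polynomial $1+a_1z+a_2z^2+a_3z^3$ is stable. For $X=1$ this is Lemma 1 with equal variables. For $X=O_j^\dagger$, insert a fourth factor $1+X$ and use that odd correlations vanish in zero field.

Factor the polynomial as $\prod_{\nu=1}^3(1+\lambda_\nu z)$ with $\mathrm{Re}\,\lambda_\nu\ge0$. The $\lambda_\nu$ are all real, or include one conjugate pair. In either case

$$
a_1a_2-a_3=(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_3+\lambda_1)\ge0 .
$$

Hence $a_3\le3a_1$.

Now take the insertions to be $O_i(\tau)$, $O_k(s)$ and $O_k^\dagger(s)$, with the last two in either order. The average $\langle O_k^\dagger(s)X\rangle$ is $0$ or $\varphi_k(s)$, so $a_3\le3\varphi_i(\tau)+6\varphi_k(s)$. The identity $P_k\otimes P_k=2(O_k^\dagger O_k+O_kO_k^\dagger)-1$ gives Eq. (6). ∎

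## III. Results

### A. Equalization

**Theorem 1.** *In either class, for every $L$, $T$, weight $w$ and interval $I$, and for both choices of $X$,*

$$
[\varphi_1]\le\kappa\,[\varphi_2]+4\varepsilon(h_1+h_2), \tag{7}
$$

*where $\varphi_l(x,\tau)=\varphi_{(l,x)}(\tau)$. The same holds with the layers exchanged. In particular, in zero field,*

$$
\kappa^{-1}[C_{ll}]\le[C_{12}]\le\kappa\,[C_{ll}],\qquad l=1,2. \tag{8}
$$

*Proof.* An overbar denotes the root mean square over $I$. For a function $\phi_x(\tau;\gamma)$, define

$$
\|\phi\|^2=\frac1Z\int d\gamma\sum_xw_x\,\bar\phi_x^{\,2}.
$$

Let $a=\|\psi_1\|$ and $b=\|\psi_2\|$. By Eq. (4), $a^2=[\varphi_1]$ and $b^2=[\varphi_2]$. Call a pair $(\gamma,x)$ *quiet* if $\gamma$ has no vertex on rung $x$ during $I$.

*Pairs that are not quiet.* Their indicator is at most the number of vertices on rung $x$ during $I$. Inserting this number in Eq. (4) and resumming the other vertices gives

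$$
\sum_{l}\int_I ds\,\Big\langle\big\{u_lP_k\otimes P_k+h_l(O_k+O_k^\dagger)\big\}(s)\;O_{1,x}(\tau)X\Big\rangle,\qquad k=(l,x).
$$

Apply Lemma 2 to the first term, and bound each field correlation by 1. After averaging over $x$ and $\tau$, these pairs contribute to $a^2$ at most

$$
35(u_1+u_2)\varepsilon\,(a^2+b^2)+2\varepsilon(h_1+h_2)\le\tfrac14(a^2+b^2)+2\varepsilon(h_1+h_2). \tag{9}
$$

*Quiet pairs.* Multiply all amplitudes by $(-1)^{\nu(\tau)}$, where $\nu(\tau)$ counts the field vertices before $\tau$. This changes neither Eq. (5) nor any norm. The two amplitudes on rung $x$ are then continuous on $I$ and obey

$$
\psi_1'=-g,\qquad \psi_2'=-t_\perp\psi_1-p,
$$

with $g=\sum_kt_{(1,x),k}\psi_k$ and $p=\sum_yt_{(2,x),(2,y)}\psi_{2,y}$.

Write $I=[s_0,s_0+\varepsilon]$ and $f(s)=(s-s_0)(s_0+\varepsilon-s)$. Integration by parts gives

$$
t_\perp\int_If\psi_1=\int_If'\psi_2-\int_Ifp .
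$$

We have $\int f=\varepsilon^3/6$, $\int f'^2=\varepsilon^3/3$ and $\int f^2=\varepsilon^5/30$. Moreover, $\psi_1$ varies by at most $\varepsilon\bar g$ on $I$. The Cauchy–Schwarz inequality yields

$$
\bar\psi_1\le\varepsilon\bar g+\frac{\sqrt{12}\;\bar\psi_2+\sqrt{6/5}\;\varepsilon\bar p}{|t_\perp|\varepsilon}. \tag{10}
$$

The matrix $|t_{ik}|\sqrt{w_{x_i}/w_{x_k}}$ has row and column sums at most $W$. The Schur test therefore gives $\|g\|\le W(a+b)$ and $\|p\|\le Wb$.

Take the norm of Eq. (10) over the quiet pairs, and use $|t_\perp|\varepsilon\le W\varepsilon\le\frac14$. The result is at most

$$
\frac{a+b}4+\frac{3.74\,b}{|t_\perp|\varepsilon}\le\frac a4+\frac{3.81\,b}{|t_\perp|\varepsilon}.
$$

*Conclusion.* Squaring this bound and adding Eq. (9) gives

$$
a^2\le\frac38a^2+\frac{29.1\,b^2}{(t_\perp\varepsilon)^2}+2\varepsilon(h_1+h_2),
$$

which implies Eq. (7). The argument is symmetric in the layers. Placing the source $j$ on each layer in turn gives Eq. (8). ∎

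The next statement collects the consequences. Infinite-volume quantities refer to any sequence of sizes along which the correlations converge.

**Corollary.** *In either class, in zero field:*

1. *The sums $\hat\chi_{ll'}=\sum_r\chi_{ll'}(r)$ satisfy $\kappa^{-1}\le\hat\chi_{12}/\hat\chi_{ll}\le\kappa$. Hence $\kappa^{-2}\le\hat\chi_{11}/\hat\chi_{22}\le\kappa^2$.*
2. *At every $T>0$, the functions $\chi_{11}$, $\chi_{12}$ and $\chi_{22}$ have the same correlation length. If one is $O(|r|^{-\theta})$, so are the others.*
3. *The order parameters $M_l^2=\lim_{N\to\infty}N^{-1}\sum_rC_{ll}(r,0)$ satisfy $\kappa^{-1}M_1\le M_2\le\kappa M_1$, also in the ground state.*
4. *In the ground state, $C_{11}(0,\tau)$ and $C_{22}(0,\tau)$ have the same exponential decay rate. In the repulsive class this rate is the spin gap.*

*Proof.* For (1), take the uniform weight and tile $[0,\beta]$ with intervals of length $\varepsilon$.

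For (2), let $v(x)\propto e^{-\alpha|x|}$ be normalized and take $w_x=v(x-r)$. For distinct $a,b\in\{11,12,22\}$, positivity and Eq. (8) give

$$
v(0)\,\chi_a(r)\le(v*\chi_a)(r)\le\kappa^{k}\,(v*\chi_b)(r). \tag{11}
$$

Here $k=1$ if one of the two indices is $12$, and $k=2$ otherwise. Convolution with $v$ preserves power-law bounds, and exponential bounds with rate below $\alpha$. Since $\alpha$ is arbitrary, (2) follows.

For (3), the function $c_l(\tau)=N^{-1}\sum_rC_{ll}(r,\tau)$ is convex by its spectral representation. The differences $c_l(\beta)-c_l(0)$ and $c_l'(\beta)-c_l'(0)$ are $N^{-2}$ times a commutator and a double commutator of sums of local operators. Both are thus $O(1/N)$, and so $|c_l'|\le O(1/N)(1+T)$. Now apply Eq. (8) with the uniform weight on $[0,\varepsilon]$.

For (4), note that $C_{ll}(r,\tau)\le C_{ll}(0,\tau)$ by Cauchy–Schwarz, and that $C_{ll}(0,\tau)$ is nonincreasing at $T=0$. Equation (8) gives $v(0)C_{11}(0,\tau+\varepsilon)\le\kappa^2C_{22}(0,\tau)$, and likewise with the layers exchanged. ∎

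Thus neither class has a layer-selective ordered phase. In the bilayers of Ref. [6], the order induced in the free layer must vanish at exactly the same $t_\perp$ as the order in the interacting layer.

The dependence of $\kappa$ on $t_\perp$, and on $T$ at high temperature, is optimal. For isolated noninteracting rungs, with $s=\beta/2-\tau$,

$$
C_{11}=\frac{\cosh^2(t_\perp s)}{4\cosh^2(\beta t_\perp/2)},\qquad
C_{12}=\frac{\sinh^2(t_\perp s)}{4\cosh^2(\beta t_\perp/2)} .
$$

For $T\gg|t_\perp|$ this gives $\hat\chi_{11}/\hat\chi_{12}\simeq12T^2/t_\perp^2$, while Eq. (2) gives $\kappa=50T^2/t_\perp^2$. In these two classes, the high-temperature decoupling therefore affects amplitudes only. The decay lengths remain equal.

### B. Doped repulsive layers

Now let $U_l\ge0$ and let $t_{ij}$ be arbitrary, as in Ref. [3]. Up to a constant, $H=H_0+V$, where $H_0$ is in the repulsive class. The operator $V$ consists of $\sum_ie_l(n_i-1)$ and the hopping within a sublattice, such as $t'$ and $t''$.

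Apply the staggered field, and define

$$
m_l=N^{-1}\sum_x\eta_{l,x}\langle S^x_{l,x}\rangle,\qquad e_V=-\langle V\rangle/N .
$$

For $t'=t''=0$ we have $e_V=e_1x_1+e_2x_2$, where $x_l$ is the hole density of layer $l$.

**Theorem 2.** *Let $\kappa$ and $\varepsilon$ be those of $H_0$. For all $L$, $T$, $h_1\ge0$ and $h_2>0$,*

$$
m_1\le\kappa\Big(m_2+\frac{e_V}{2h_2}\Big)+4\varepsilon(h_1+h_2). \tag{12}
$$

*The same holds with the layers exchanged.*

*Proof.* Let $F(h)$ and $F_0(h)$ be the free energies per rung with and without $V$. The map $c_{i\uparrow}\to\eta_ic^\dagger_{i\downarrow}$, $c_{i\downarrow}\to-\eta_ic^\dagger_{i\uparrow}$ fixes $H_0$ and all spins, and reverses $V$. So $V$ has zero mean in the undoped state, and the variational principle gives $F(h)\le F_0(h)$.

Consider the path $h(s)=(h_1+s,\,h_2-\kappa s)$ for $0\le s\le s_*=h_2/\kappa$. Since $\partial F_0/\partial h_l$ is $-2$ times the undoped moment and $\kappa\geq1$, Eq. (7) gives

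$$
F_0(h(s_*))\ge F_0(h)-8s_*\varepsilon(h_1+h_2).
$$

Use the doped Gibbs state at field $h$ as a trial state for $H_0$ at field $h(s_*)$. This gives

$$
F_0(h(s_*))\le F(h)+e_V-2s_*(m_1-\kappa m_2).
$$

The three inequalities imply Eq. (12). ∎

For example, $h_1=h_2=\sqrt{e_V\Omega}$ gives $m_2\ge m_1/\kappa-O(\sqrt{e_V/\Omega})$. This is informative only for small doping and small $t',t''$. At general doping, there is an obstruction to a static bound.

**Proposition.** *Fix $L$, $T$, $U_l\ge0$ and $t_\perp\neq0$, and let $Q=(\pi,\pi)$. Every continuous path of band parameters from the repulsive class to the dilute limit $\mu\to-\infty$ contains a point at which $\chi^{zz}_{12}(Q)=0$, although $\chi^{zz}_{ll}(Q)>0$.*

*Proof.* The diagonal susceptibilities are Duhamel norms of nonzero operators, so they are positive. In the repulsive class, $\chi_{12}^{zz}(Q)=-\hat\chi_{12}/2<0$ by the Corollary.

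As $\mu\to-\infty$ with the other parameters fixed, the one-electron sector dominates. Its contribution is a positive multiple of

$$
\sum_k\int_0^\beta d\tau\,\big[e^{-(\beta-\tau)\hat t(k)}\big]_{21}\big[e^{-\tau\hat t(k+Q)}\big]_{12},
$$

where $\hat t(k)$ is the real symmetric $2\times2$ one-electron Hamiltonian. Both factors have the sign of $-t_\perp$, so the sum is positive. Continuity gives a zero. ∎

A form of equalization survives at every doping if we admit spin correlations at several real times. In an infinite-volume limit of the zero-field Gibbs states, let $X$ and $X'$ be finite products of layer-$l$ operators $S^{\pm}_{l,x}(s)$ and $S^z_{l,x}(s)$. Require them to change the total $S^z$ by $+1$ and $-1$, respectively, and let $X'_r$ be the translate of $X'$.

Define $\xi_l^*$ as the infimum of all $\xi$ such that $\langle XX'_r\rangle=O(e^{-|r|/\xi})$ for every such pair, uniformly for times in bounded sets.

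**Theorem 3.** *For every Hamiltonian (1) with $t_\perp\ne0$, at any doping and temperature, $\xi_1^*=\xi_2^*$.*

*Proof.* Let $\Lambda=\sum_yS^z_{2,y}$, summed over the sites within hopping range of $x$, including $x$. For real times $s$, define

$$
R(s)=2\big(S^+_{2,x}(s)-[\Lambda,S^+_{2,x}(s)]\big),\qquad Y(s)=[R(s),R(s)^\dagger].
$$

These involve only layer-2 spins, and $R(0)=0$.

The on-site terms of $H$ commute with $S^+_{2,x}$. In $[H,S^+_{2,x}]$, the in-plane terms raise $\Lambda$ by $1$ and the rung terms raise it by $\frac12$. Only the rung terms survive in $R'(0)$:

$$
R'(0)=-it_\perp\big(c^\dagger_{2x\uparrow}c_{1x\downarrow}-c^\dagger_{1x\uparrow}c_{2x\downarrow}\big).
$$

Evaluating $Y''(0)=2[R'(0),R'(0)^\dagger]$ gives the operator identity

$$
S^z_{1,x}=-S^z_{2,x}+\frac{Y''(0)}{4t_\perp^2}. \tag{13}
$$

Spin rotations and time translations give the other components and times. Every layer-1 correlation is therefore a finite sum of derivatives of layer-2 correlations. Terms with the wrong $S^z$ charge cancel on averaging over rotations about the $z$ axis.

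For finite-range interactions, a time-evolved local operator extends analytically, with bounded norm, to a disc $|s|\le\rho$ [15]. So these correlations are analytic and bounded in each differentiated time, uniformly in $r$.

Let $G$ be analytic with $|G|\le M$ on that disc. Its Taylor polynomial of degree $n\ge2$ approximates it within $M2^{-n}$ on $[-\rho/2,\rho/2]$. Bernstein's inequality for this polynomial gives

$$
|G''(0)|\le(2n/\rho)^2\Big(\max_{-\rho/2\le s\le\rho/2}|G(s)|+M2^{-n}\Big).
$$

Take $\xi>\xi_2^*$ and $n=\lceil|r|/(\xi\ln2)\rceil$, and apply this to each differentiated time in turn. Only a power of $|r|$ is lost, so $\xi_1^*\le\xi_2^*$. Exchanging the layers completes the proof. ∎

## IV. Relation to experiments

The Gaussian spin-echo rates are determined by the static susceptibility. We use the expressions and hyperfine constants of Ref. [3], where $F_{\rm eff}(q)=[A_c+2B(\cos q_x+\cos q_y)]^2$ and $A_c=-4B$.

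Removing the Néel sign turns this form factor into a nonnegative real-space kernel $f$. In units of $B^2$, it equals $20$ at the origin, $8$ at nearest neighbors, $2$ at diagonal neighbors, and $1$ two steps along an axis. With $J_{ll'}=f*\chi_{ll'}$, and up to a common prefactor,

$$
(T_{2G}^{12})^{-2}=\sum_rJ_{12}(r)^2,\qquad (T_{2G}^{ll})^{-2}=\sum_{r\ne0}J_{ll}(r)^2 .
$$

Work in the repulsive class with $\alpha=1$, so that $1/v(0)<5$. Equation (11) and Young's inequality give $\|J_a\|_2\le5\kappa^k\|J_b\|_2$.

The omitted term $r=0$ changes only the constant. Comparing coefficients of the nonnegative function $\chi_{ll}$ shows that $\sum_{|r|=1}J_{ll}(r)\ge\frac85J_{ll}(0)$. Hence $\frac12\|J_{ll}\|_2\le1/T_{2G}^{ll}\le\|J_{ll}\|_2$, and

$$
\frac1{10\kappa^2}\le\frac{T_{2G}^{22}}{T_{2G}^{11}}\le10\kappa^2,\qquad
\frac1{5\kappa}\le\frac{T_{2G}^{22}}{T_{2G}^{12}}\le10\kappa . \tag{14}
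$$

The bound on $\kappa$ is independent of $T$ at low temperature. However strongly the individual rates grow on cooling, their ratios stay in a fixed interval. This is an exact counterpart, for half-filled layers, of the nearly constant ratio measured in Ref. [1] and computed in Ref. [3]. Part (4) of the Corollary is the counterpart of the common spin pseudogap.

The constants are far too large for a numerical comparison with experiment. The argument also gives no bound on the oxygen rates, because their kernel changes sign once the Néel sign is removed.

## V. Conclusions

For half-filled repulsive layers, and for attractive layers at any filling, equalization holds without approximation, at every interaction strength and every $t_\perp\neq0$. The intralayer and interlayer correlations are comparable uniformly in volume and down to zero temperature. This forces a common correlation length, a common gap and simultaneous order.

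For the doped repulsive model of Ref. [3], we have proved the moment bound (12) and the equality of the multi-time correlation lengths. We have not proved the zero-field static bound at the hole densities used there for Y$_2$Ba$_4$Cu$_7$O$_{15}$. The Proposition shows that such a bound needs a restriction on doping. We also have not determined the sign of each layer's shift relative to its parent compound.
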